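\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On elementary constructions of $k$-free-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $Z$ be a finite generating set of a group $G$. The {\em girth} of $Z$ is the least length of a non-empty reduced word in $Z^{\pm1}$ that equals $1$ in $G$. For $A\subset G$, write $\partial A$ for the set of those $h\in A$ for which $hZ^{\pm1}\not\subset A$. The {\em Cheeger constant} of $Z$ is the infimum of $\#\partial A/\#A$ over finite $A\ne\emptyset$. Following Olshanskii and Sapir \cite{OS}, we say that $G$ is {\em $k$-free-like} ($k\ge2$) if it has $k$-element generating sets of arbitrarily large girth whose Cheeger constants have a common positive lower bound.

The question whether such a group must be free is due to Benjamini. As explained in \cite{OS}, counterexamples for $k\ge4$ come from Akhmedov's work on girth \cite{Akh} together with the uniform non-amenability of hyperbolic groups \cite{AB}. Olshanskii and Sapir settled the question for all $k$ by Theorem \ref{t1} below. They also proved Theorem \ref{t2} and, for $k\ge3$, Theorem \ref{t3}. This note gives simpler proofs of all three results.

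\begin{theorem}\label{t1}
Among the non-free $2$-generated groups that are $k$-free-like for all $k\ge2$, there is a finitely presented one and one with no finite presentation. Namely, one can take
$$G_1=\langle g,c\mid c^2\rangle=\mathbb Z*\mathbb Z/2\mathbb Z,\qquad
G_2=\langle g,c\mid [c^2,g^jc^2g^{-j}],\ j\ge1\rangle .$$
\end{theorem}

\begin{theorem}\label{t2}
Let $G$ be an $m$-generated hyperbolic group that is not virtually cyclic. Then $G$ is $k$-free-like for all $k\ge m+1$. If $G$ is torsion-free, this holds for $k=m$ too.
\end{theorem}

\begin{theorem}\label{t3}
Some $2$-generated torsion group is $k$-free-like for all $k\ge2$.
\end{theorem}

The examples for Theorem \ref{t1} in \cite{OS} are small cancellation groups, studied with Greendlinger's lemma. Our observation is that one can choose generators in which short words never contain $c^{\pm2}$, so the normal form in a free product is enough. The same generators serve for the other two theorems, apart from the case $k=2$ of Theorem \ref{t2}.

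The proof of Theorem \ref{t2} in \cite{OS} uses the maximal finite normal subgroup, special elements constructed in \cite{Ol}, and uniform non-amenability. We need only the basic properties of the action on the boundary. The proof of Theorem \ref{t3} in \cite{OS} is an induction through hyperbolic quotients, resting on small cancellation over hyperbolic groups \cite{Ol} and on the uniform non-amenability of free Burnside groups \cite{Os07}. Ours is self-contained and uses finitary permutations and linear algebra modulo $3$.

In all three theorems our lower bound for the Cheeger constants is $1/4$. By \cite{BNP}, the critical probabilities of bond percolation on the resulting Cayley graphs tend to $\frac1{2k-1}$.

Several ingredients come from earlier work. Multiplying generators by large powers is the usual way to increase girth \cite{Akh,OS}, and two-sided substitutions like (\ref{Z}) below appear in \cite{Na} and \cite[Section 2.1]{ABGM}. Free subgroups with short generators are used to bound Cheeger constants in \cite{AB,OS}. Proving independence of relations by means of $3$-cycles goes back to B.~H.~Neumann \cite{Ne}. Two results on amenable groups are close to the girth part of Theorem \ref{t3}. Bartholdi and Erschler \cite{BE} found generating triples of large girth in Grigorchuk's torsion group, and Mishra \cite{Mi} found generating pairs of large girth in $\mathrm{Alt}_{\rm fin}(\mathbb Z)\rtimes\mathbb Z$. The sources of Lemmas \ref{powers} and \ref{three} are given with their statements.

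\medskip

Call a non-empty reduced word in the letters $g,c_1,\dots,c_{k-1}$ {\em separated} if at least one of any two consecutive letters in it is $g^{\pm1}$. If a group $G$ is generated by elements $g,c_1,\dots,c_{k-1}$, not necessarily distinct, then it is also generated by
\begin{equation}\label{Z}
Z_n=\{x_0,\dots,x_{k-1}\},\qquad x_0=g,\quad x_i=g^{in}c_ig^{in}\quad(1\le i<k).
\end{equation}
Girth is computed with the $x_i$ treated as $k$ different letters, so girth greater than $2$ implies $\#Z_n=k$.

\begin{lemma}\label{sep}
{\rm(a)} Substitution {\rm(\ref{Z})} turns every non-empty reduced word of length at most $n$ in $x_0,\dots,x_{k-1}$ into a word whose reduced form is separated.

{\rm(b)} If a generating set contains elements $x,y$ such that $x$ and $yxy^{-1}$ freely generate a free group, then its Cheeger constant is at least $1/4$.

{\rm(c)} If no separated word equals $1$ in $G=\langle g,c_1,\dots,c_{k-1}\rangle$, then $G$ is $k$-free-like.
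\end{lemma}

\begin{proof}
(a) A subword $x_i^{\varepsilon}x_0^sx_j^{\delta}$, where $i,j\ge1$ and $\varepsilon,\delta=\pm1$, puts the power $g^{(\varepsilon i+\delta j)n+s}$ between $c_i^\varepsilon$ and $c_j^\delta$. Since $|s|<n$, the exponent vanishes only if $s=0$, $i=j$ and $\delta=-\varepsilon$. This does not happen in a reduced word.

(b) Let $A\ne\emptyset$ be finite and $v=yxy^{-1}$. The $2\#A$ edges $(h,hx)$, $(h,hv)$ with $h\in A$ form a forest, so fewer than $\#A$ of them end in $A$. The function $w\mapsto\#(Aw\setminus A)$ is subadditive, and is at most $\#\partial A$ on the generators and their inverses. Hence
$$\#A<\#(Ax\setminus A)+\#(Av\setminus A)\le(1+3)\,\#\partial A .$$

(c) By (a), the girth of $Z_n$ exceeds $n$. Every non-trivial word in $g$ and $c_1gc_1^{-1}$ has a separated reduced form, so this pair is free. Conjugating it by $g^n$ gives the pair $x_0$, $x_1x_0x_1^{-1}$, and (b) applies.
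\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}.]
Put $c_1=\dots=c_{k-1}=c$. A separated word becomes a non-empty normal form in the free product $G_1$. So it is non-trivial in $G_1$, and also in $G_2$, which maps onto $G_1$. By Lemma \ref{sep}(c), both groups are $k$-free-like. The group $G_1$ has torsion, so it is not free.

If $G_2$ were finitely presented (in particular, if it were free), then for some $N\ge1$ the relators with $j<N$ would imply all the others. Let $g$ act on $\mathbb Z$ by $z\mapsto z+1$, and $c$ by the $3$-cycle $(0,N,2N)$. The $3$-cycles $c^2$ and $g^jc^2g^{-j}$ are disjoint for $0<j<N$. For $j=N$ they share exactly two points and do not commute, a contradiction.
\end{proof}

For Theorem \ref{t2} we use the following standard facts (\cite{Gr}, \cite[Chapter 8]{GH}). A hyperbolic group $G$ that is not virtually cyclic has elements of infinite order. It acts by homeomorphisms on its boundary $B$, an infinite compact metrizable space. Each element $h$ of infinite order fixes exactly two points $h^+,h^-\in B$, and:
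\begin{itemize}
\item[(H1)] for any neighborhoods $U^\pm$ of $h^\pm$, we have $h^{\pm s}(B\setminus U^\mp)\subset U^\pm$ for all large $s$;
\item[(H2)] the stabilizer $E(h)$ of the pair $\{h^+,h^-\}$ is virtually cyclic, and every element outside $E(h)$ maps this pair to a disjoint one.
\end{itemize}
If $G$ is torsion-free, then $E(h)$ is cyclic. In that case it is the centralizer of $h$ and fixes both points $h^\pm$.

The next lemma is the well known ``big powers'' property (compare \cite[Lemma 2.4]{Ol}), with the usual ping-pong proof.

\begin{lemma}\label{powers}
For $G$ and $h$ as above and a finite set $D\subset G$, there is $N\ge1$ such that
$$d_0h^{s_1}d_1\cdots h^{s_t}d_t\ne1$$
whenever $t\ge1$, all $|s_j|\ge N$, all $d_j\in D$, and $d_1,\dots,d_{t-1}\notin E(h)$.
\end{lemma}

\begin{proof}
Pick $z\in B$ so that the points $d^{\pm1}z$, $d\in D$, differ from $h^\pm$. By (H2), some neighborhood $U$ of $\{h^+,h^-\}$ misses these points and satisfies $dU\cap U=\emptyset$ for $d\in D\setminus E(h)$. By (H1), there is $N$ with $h^s(B\setminus U)\subset U$ for $|s|\ge N$. Applied from right to left, the product takes $z$ into $d_0U$, and $z\notin d_0U$.
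\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}.]
Suppose first that $k\ge3$. We choose generators $c_0,\dots,c_{k-1}$ of $G$ and an element $h\in\langle c_1,\dots,c_{k-1}\rangle$ of infinite order with $c_1\notin E(h)$. If $k\ge m+1$, let $c_1,\dots,c_{k-1}$ alone generate $G$; since $E(h)\ne G$, any $h$ of infinite order will do after renumbering. If $G$ is torsion-free, it is not abelian, so we number the generators so that $c_1,c_2$ do not commute and take $h=c_2$.

Replacing each $c_i\in E(h)$ by $c_1c_i$, we may assume that no $c_i$ lies in $E(h)$. Take $N$ from Lemma \ref{powers} for $D=\{1,c_0^{\pm1},\dots,c_{k-1}^{\pm1}\}$, and put
$$g=h^Nc_0h^N.$$
Then $g,c_1,\dots,c_{k-1}$ generate $G$. A separated word in them is either a single letter $c_i^{\pm1}\ne1$, or a product as in Lemma \ref{powers} with exponents $\pm N,\pm2N$. So Lemma \ref{sep}(c) applies.

It remains to consider $k=2$ and a torsion-free group $G=\langle a,b\rangle$. We first replace $b$ by an element $g$ such that the pair $g$, $aga^{-1}$ is free. Let $f=bab^{-1}a^{-1}$. Since $b\notin E(a)$, the four points $a^\pm$, $ba^\pm$ are distinct. Therefore
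$$fa^-=(bab^{-1})a^-\ne a^-,\qquad f^{-1}(ba^+)=a(ba^+)\ne ba^+ .$$
No element of $G$ takes $a^+$ to $a^-$, for it would lie in $E(a)$. Thus $a^-$ and $ba^+$ lie in different orbits of $\langle f\rangle$ on $B\setminus\{f^+,f^-\}$. By (H1) this action is free and properly discontinuous, so the two points have neighborhoods $V^-$ and $V^+$ with all the sets $f^sV^\pm$, $s\in\mathbb Z$, pairwise disjoint. For large $l$, the element $g=ba^l$ maps $B\setminus V^-$ into $V^+$. Setting $V=V^-\cup V^+$, we get
$$g^s(B\setminus V)\subset V,\qquad f^sV\subset B\setminus V\qquad(s\ne0).$$
By ping-pong, $g,f$ is a basis of a free group $K$. Hence so is $g$, $aga^{-1}=f^{-1}g$.

By Lemma \ref{sep}(b), the generating pairs $\{g,ag^n\}$ have Cheeger constants at least $1/4$. To see that their girths tend to infinity, we fix $u\ne1$ in the free group $F(x,y)$ and show that $u(g,ag^n)\ne1$ for large $n$. On $L=\langle x,yxy^{-1}\rangle$ the substitution is an isomorphism $v\mapsto\bar v$ onto $K$, independent of $n$. So assume $u\notin L$, and write $u=v_0y^{\varepsilon_1}v_1\cdots y^{\varepsilon_t}v_t$ with $v_j\in L$, $\varepsilon_j=\pm1$ and $t\ge1$ minimal. Then
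$$u(g,ag^n)=d_0g^{\varepsilon_1n}d_1\cdots g^{\varepsilon_tn}d_t,$$
where the $d_j$ do not depend on $n$. For $0<j<t$, the element $d_j$ is $\bar v_j$, $a^{-1}\bar v_ja$, $\bar v_ja$ or $a^{-1}\bar v_j$, according as $(\varepsilon_j,\varepsilon_{j+1})$ is $(+,-)$, $(-,+)$, $(+,+)$ or $(-,-)$.

Suppose that such a $d_j$ commutes with $g$. In the first two cases $v_j$ is a power of $x$ or of $yxy^{-1}$, respectively. Then $y^{\varepsilon_j}v_jy^{\varepsilon_{j+1}}\in L$, against the minimality of $t$. In the last two cases the two basis elements $g$, $aga^{-1}$ are conjugate in $K$, which is impossible. So $d_j\notin E(g)$, and Lemma \ref{powers} completes the proof.
\end{proof}

Theorem \ref{t3} requires a non-amenable torsion group. The group in the next lemma and the dimension count are due to Schlage-Puchta \cite{SP}; a related construction was found independently by Osin \cite{Os11}. Those papers deduce non-amenability from a theorem on rank gradient \cite{AJN}. We use a direct averaging argument instead.

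\begin{lemma}\label{three}
There is a group $H=\langle a,b\rangle$ in which the order of every element is a power of $3$ and
$$\#(Aa\setminus A)+\#(Ab\setminus A)\ge\tfrac12\#A$$
for all finite $A\subset H$. In particular, $H$ is infinite.
\end{lemma}

\begin{proof}
List the elements $w_1,w_2,\dots$ of $F=F(a,b)$. Call a normal subgroup of $F$ {\em admissible} if its index is a power of $3$ and it contains all the $w_i^{3^i}$. Let $R$ be the intersection of the admissible subgroups, and $H=F/R$. The claim about orders is clear. Finite intersections of admissible subgroups are admissible, so a given finite set $A\subset H$ embeds in $Q=F/N$ for some admissible $N$.

The Cayley graph of $Q$ has edge set $E=Q\times\{a,b\}$. For $r\in N$, let $z(r)\in\mathbb F_3^E$ count, with signs, how often the loop at $1$ labelled by $r$ traverses each edge. Then $z$ is a homomorphism, and it turns conjugation by $F$ into left translation by $Q$. Let $W$ be the span of all translates of the vectors $z(w_i^{3^i})$. If $w_i$ has order less than $3^i$ in $Q$, then $z(w_i^{3^i})=3z(w_i^{3^{i-1}})=0$. Otherwise this vector, being fixed by $w_i$, has at most $3^{-i}\#Q$ translates. Hence
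$$\dim W\le\sum_{i\ge1}3^{-i}\#Q=\tfrac12\#Q .$$
The subgroup $z^{-1}(W)$ is admissible, so $z(R)\subset W$. Thus every simple cycle in the Cayley graph of $H$ with vertices in $A$ projects to the support of a non-zero vector of $W$.

Choose a set $D\subset E$ of $\dim W$ coordinates onto which $W$ projects injectively. Then $D$, and every translate of $D$, meets the support of every non-zero vector of $W$. On average, a translate has $\#D\,\#A/\#Q\le\frac12\#A$ edges starting in the image of $A$. So the subgraph spanned by $A$ becomes a forest after at most $\frac12\#A$ edges are deleted, and it has at most $\frac32\#A$ edges. Therefore at least $\frac12\#A$ of the $2\#A$ edges starting in $A$ end outside $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}.]
The group $H$ of Lemma \ref{three} acts transitively on the infinite set $X=H/\langle a\rangle$, and $a$ fixes the point $o=\langle a\rangle$. It moves infinitely many points, since otherwise the $b$-orbits of these points and of $o$ would make up a finite $H$-invariant set. Add a point $*$ fixed by $H$, let $S$ be the group of finitely supported permutations of $X\cup\{*\}$, and put
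$$G=S\rtimes H .$$
This group acts on $X\cup\{*\}$, and it is torsion because $S$ and $H$ are. Let $\tau$ be the transposition $(o,*)$ and $c=\tau a$. As $a$ has odd order and commutes with $\tau$, both $a$ and $\tau$ are powers of $c$.

Fix $k\ge2$ and a multiple $n\ge2$ of the order of $b$, and put $c_1=\dots=c_{k-1}=c$. We shall choose $g\in G$ so that $Z_n$ is a generating set of girth greater than $n$. By Lemma \ref{sep}(a), the non-empty reduced words of length at most $n$ in the $x_i$ give finitely many separated words in $g,c$. For each of them draw a simple path, with directed edges labelled by $g$ and $c$, that spells the word from right to left.

In the disjoint union of these paths no two $c$-edges meet. Since $c$ moves infinitely many points, we can identify the vertices with distinct points of $X$ so that each $c$-edge has the form $p\to cp$. Let $Y\subset X$ be a finite $b$-invariant set containing all the vertices. The $g$-edges form disjoint directed paths, so they can be completed to a single cycle through all of $Y$. The permutation that equals this cycle on $Y$ and $b$ elsewhere has the form $\sigma b$ with $\sigma\in S$. Put $g=\sigma b\in G$. Each of our words now takes one end of its path to the other, so the girth of $Z_n$ exceeds $n$.

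Every $b$-orbit lies in a $g$-orbit. Hence $\langle a,g\rangle$ is transitive on $X$, and it fixes $*$. Conjugating $\tau$ by this subgroup gives all the transpositions $(p,*)$, and these generate $S$. So $\langle g,c\rangle$ contains $S$, $a$ and $b=\sigma^{-1}g$. Thus $G=\langle g,c\rangle=\langle Z_n\rangle$.

Finally, by the choice of $n$, the projection $x\mapsto\bar x$ of $G$ onto $H$ takes $x_0$ to $b$ and $x_1$ to $b^nab^n=a$. We lift the inequality of Lemma \ref{three} in the standard way. For a finite set $A\subset G$ and $j\ge1$, let $A_j$ consist of the elements of $H$ with at least $j$ preimages in $A$. Then $\sum_j\#A_j=\#A$. Comparing the sizes of $Ax$ and $A$ in each fiber gives $\#(Ax\setminus A)\ge\sum_j\#(A_j\bar x\setminus A_j)$. Therefore
$$2\,\#\partial A\ge\#(Ax_0\setminus A)+\#(Ax_1\setminus A)\ge\tfrac12\sum_j\#A_j=\tfrac12\#A,$$
and the Cheeger constant of $Z_n$ is at least $1/4$.
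\end{proof}

\begin{remark}{\rm
For $k=m=2$, the proof of Theorem \ref{t2} in \cite{OS} works directly with the pairs $x=a$, $y=ba^n$. There $yxy^{-1}=bab^{-1}$ for all $n$, so any relation between $a$ and $bab^{-1}$ bounds the girths of these pairs. This is why our proof of that case begins with a change of generators.}
\end{remark}

\end{document}
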